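# A short proof of Costalonga's splitter theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be a simple 3-connected minor of a 3-connected matroid $M$, with $k=r(M)-r(N)\ge 2$. Costalonga proved that $M$ has a free family of $\lceil k/2\rceil+1$ sets, each a vertically $N$-contractible singleton or an $N$-filament. We give a short direct proof from submodularity and the basic properties of 2-sums. It uses no other splitter theorem and no induction on $M$.

## 1. Introduction

We follow the terminology of Oxley [7]. Let $M$ be a 3-connected matroid with a simple 3-connected minor $N$. Call a set $Z\subseteq E(M)$

- **safe** if $M/Z$ has an $N$-minor;
- **good** (or *vertically $N$-contractible*) if $\operatorname{si}(M/Z)$ is 3-connected and has an $N$-minor.

An element $e$ is safe or good if $\{e\}$ is. A *line* is a rank-2 flat, and it is **long** if it has at least three elements. An element $y$ of a long line $L$ is a **tip** of $L$ if $(L-y)\cup x$ is a cocircuit for some $x\notin L$. Any such $x$ is a **partner** of this tip. An **$N$-filament** is a good long line all of whose elements are tips.

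A family of disjoint sets $X_1,\dots,X_m$ is **free** if $M|(X_1\cup\dots\cup X_m)=M|X_1\oplus\dots\oplus M|X_m$. Equivalently, $r(X_1\cup\dots\cup X_m)=\sum_i r(X_i)$.

**Theorem 1** (Costalonga [3]). *Let $M$ be a 3-connected matroid with a simple 3-connected minor $N$, and suppose that $k=r(M)-r(N)\ge2$. Then $M$ has a free family of cardinality $\lceil k/2\rceil+1$ whose members are good singletons or $N$-filaments.*

### Previous work

If $j\le 3$ and $r(M)-r(N)\ge j$, then $M$ has $j$ independent good elements. This is due to Whittle [9] for $j\le2$ and to Costalonga [2] for $j=3$, and it fails for larger $j$. Theorem 1 is proved in [3], where its bound is also shown to be sharp.

The proof in [3] is the only one we know. It is an induction based on Seymour's Splitter Theorem, in which a free family is lifted through a deletion, a contraction, or the contraction of a triangle. It uses about thirty auxiliary statements, together with Bixby's Lemma and Tutte's Triangle Lemma.

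### What is new

Our proof stays inside $M$, so nothing has to be lifted. It consists of three short lemmas, one extremal argument and a rank count. Apart from elementary matroid theory, it quotes only the textbook facts about 2-sums stated in Section 3.

The main simplification is to replace filaments by a weaker notion. A **special line** is a safe long line with at least two tips. We show that the good elements and the special lines together span every safe element. We then observe that a smallest sufficient collection of special lines is automatically free. This gives a slightly more precise result.

**Theorem 2.** *Under the hypotheses of Theorem 1, there is an integer $t$ with $0\le t\le k/2-1$ such that $M$ has a free family consisting of $t$ special lines and $k-2t$ good singletons. Each of these lines is an $N$-filament or contains a good element.*

*Proof of Theorem 1 from Theorem 2.* Replace each line that is not an $N$-filament by a good singleton contained in it. The family remains free. It has $k-t\ge k/2+1$ members, hence at least $\lceil k/2\rceil+1$. Discard any surplus members. ∎

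### Sources of ideas

Choosing an extremal vertical 3-separation and uncrossing it is the method of Oxley, Semple and Whittle [8] and of Hall and Mayhew [6]; see also [5]. Proposition 6 is related to the main theorem of [6], which describes the obstructions to finding a good element in a prescribed cocircuit. That theorem assumes $|E(N)|\ge4$ and allows a four-element fan as an outcome. Such a fan supplies only one tip, whereas our count needs two.

Lemma 3(b) is a form of [9, Lemma 3.8]. Lemma 4(a) is a standard observation; compare [1, Lemma 4.5]. Special lines generalize the filaments and the triangles of "biwebs" in [3]. Asking for total rank $k$ in Theorem 2 follows Costalonga's theorem on inner fans in graphs [4]. None of these results is assumed below.

## 2. Covers and splits

Fix $M$, $N$ and $k$ as in Theorem 1, and write $E=E(M)$ and $n=r(M)$. Since $n\ge2$, the matroid $M$ is simple. Hence a line that is not contained in a flat meets that flat in at most one element. In particular, a line that meets a cocircuit has at most one element outside it.

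Subsets of safe sets are safe. As $N$ is simple, closures of safe sets are safe, and a safe set $Z$ is good whenever $\operatorname{si}(M/Z)$ is 3-connected. Writing $N\cong M/I\backslash J$ with $I$ independent and $J$ coindependent, we see that

$$\text{the set of safe elements has rank at least }k. \tag{1}$$

A **cover** of a matroid $Q$ is a pair $(X,Y)$ of non-spanning sets with $X\cup Y=E(Q)$. We use the following form of the definition of 3-connectivity:

> $\operatorname{si}(Q)$ is 3-connected if and only if every cover of $Q$ satisfies $r_Q(X)+r_Q(Y)\ge r(Q)+2$.

To check this, we may assume that $Q$ is simple and consider only partitions $(X,Y)$. Suppose that $r_Q(X)+r_Q(Y)=r(Q)+j-1$ with $j\in\{1,2\}$. Both parts are non-spanning exactly when both have rank at least $j$. This happens exactly when both have at least $j$ elements, that is, when $(X,Y)$ is a $j$-separation.

A **split** is a cover $(A,B)$ of $M$ by flats with $r(A)+r(B)=n+2$. It is a split **at** $e$ if $e\in A\cap B$. Both sides of a split have rank at least 3. We record three consequences of the criterion above.

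- **(C1)** If $X\cup Y=E$, the set $X$ is non-spanning, and $r(X)+r(Y)\le n+1$, then $|X|\le1$.
- **(C2)** A safe set $Z$ is good if and only if every cover $(X,Y)$ of $M$ with $Z\subseteq X\cap Y$ satisfies $r(X)+r(Y)\ge n+2+r(Z)$. In particular, a safe element is good if and only if there is no split at it.
- **(C3)** If $(A,B)$ is a split, then $\operatorname{cl}(E-B)=A$ and $\operatorname{cl}(E-A)=B$.

In (C1), the set $Y$ must be spanning, so $r(X)\le 1$. Statement (C2) is the criterion for $Q=M/Z$. Statement (C3) follows by applying the criterion to the covers $(E-B,B)$ and $(A,E-A)$.

If $n\le3$, there are no splits, so Theorem 2 holds with $t=0$ by (1) and (C2). **From now on, assume that $n\ge4$.**

**Lemma 3.** *Let $(A,B)$ be a split at $z$.*

*(a) No cocircuit containing $z$ is a subset of $A$ or of $B$.*

*(b) If $z$ lies in a rank-3 cocircuit $W$, then $\operatorname{cl}(W)$ is the union of two lines through $z$, and every long line in $\operatorname{cl}(W)$ contains $z$.*

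*(c) If $A=L\cup x$, where $L$ is a line containing $z$, then $L$ is long and $z$ is a tip of $L$.*

*Proof.* (a) If a cocircuit is a subset of $A$, then its complementary hyperplane contains $\operatorname{cl}(E-A)=B$, and so contains $z$. The same argument applies to $B$.

(b) By (a), the flats $A\cap\operatorname{cl}(W)$ and $B\cap\operatorname{cl}(W)$ have rank at most 2. Both contain $z$ and their union is $\operatorname{cl}(W)$, so both are lines. A long line in $\operatorname{cl}(W)$ shares two elements with one of them, and so equals it.

(c) Here $r(A)=3$, so $B$ is a hyperplane. The cocircuit $E-B$ spans $A$, so it contains $x$ and at least two elements of $L$. As $z\in B$, the line $L$ is long and $E-B=(L-z)\cup x$. ∎

## 3. Tips and special lines

We use the following standard facts [7, Sections 7.1 and 8.3]. Let $(X_1,X_2)$ be a 2-separation of a connected matroid $Q$. Then $Q=Q_1\oplus_2Q_2$, where each $Q_i$ is a connected matroid on $X_i\cup p$ with $Q_i|X_i=Q|X_i$. Every 3-connected minor of $Q$ with at least four elements is isomorphic to a minor of $Q_1$ or of $Q_2$.

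**Lemma 4.**

*(a) Let $(A,B)$ be a split at a safe element $e$. Then $\{e,f\}$ is safe for all $f\in E-B$, or $\{e,f\}$ is safe for all $f\in E-A$.*

*(b) If $y$ is a safe tip of a long line $L$, with partner $x$, then $L$ is safe and $x$ is good.*

*Proof.* (a) Since $M$ is 3-connected, $Q=M/e$ is connected. Put $X_1=E-B$ and $X_2=B-e$. Their closures in $Q$ are $A-e$ and $B-e$. Thus $(X_1,X_2)$ is a 2-separation of $Q$ whose sides have rank at least 2. Write $Q=Q_1\oplus_2Q_2$ as above.

If $|E(N)|\le3$, then $N$ is a minor of $U_{2,3}$. In that case both $Q_1$ and $Q_2$ have an $N$-minor, because they are connected and have rank at least 2. So in every case some $Q_j$ has an $N$-minor.

Let $\{i,j\}=\{1,2\}$. The set $X_i-\operatorname{cl}_Q(X_j)$ is $E-B$ if $j=2$, and is $E-A$ if $j=1$. Let $f$ belong to this set, and take a circuit $Z$ of $Q_i$ containing $f$ and $p$. Since $f\notin\operatorname{cl}_Q(X_j)$, this circuit has a third element $f'$. Deleting $X_i-Z$ from $Q$ and contracting $Z-\{p,f'\}$ leaves a copy of $Q_j$, with $f'$ in place of $p$. Hence $Q/f$ has an $N$-minor.

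(b) The cocircuit $W=(L-y)\cup x$ has rank 3, so $(\operatorname{cl}(W),E-W)$ is a split at $y$. Apply the argument of (a) to this split. The elements of $L-y$ are parallel in $Q_1$, so $Q_1$ has no simple minor with four or more elements. We can therefore take $j=2$, and $\{y,f\}$ is safe for every $f\in W$.

It follows that $x$ is safe, and that $L$, being the closure of such a pair, is safe. Since $x\notin L$, Lemma 3(b) shows that there is no split at $x$. So $x$ is good. ∎

**Lemma 5.** *Let $L$ be a special line. Let $y_1,y_2$ be distinct tips of $L$ with partners $x_1,x_2$, and put $K=L\cup\{x_1,x_2\}$.*

*(a) $r(X\cup L)=r(X)+2$ for every $X\subseteq E-K$.*

*(b) $r(K)=4$. In particular, $x_1\ne x_2$.*

*(c) If $L$ contains no good element, then $L$ is an $N$-filament.*

*Proof.* (a) The cocircuit $(L-y_2)\cup x_2$ shows that $y_1\notin\operatorname{cl}(X)$. The cocircuit $(L-y_1)\cup x_1$ shows that $y_2\notin\operatorname{cl}(X\cup y_1)$.

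(b) By (a), $r(E-K)\le n-2$. If $r(K)\le3$, then $(K,E-K)$ is a cover with rank sum at most $n+1$, which is impossible.

(c) Let $y\in L-\{y_1,y_2\}$. It is safe and not good, so there is a split $(A,B)$ at $y$. We may assume that $y_1\in A$, and hence $L\subseteq A$. By Lemma 3(a), neither $x_1$ nor $x_2$ is in $A$. Using (a) and the fact that $y\in B$, we get
$$r(A-L)+r(B\cup L)\le (r(A)-2)+(r(B)+1)=n+1.$$
So $|A-L|\le1$ by (C1), and $y$ is a tip of $L$ by Lemma 3(c). Thus every element of $L$ is a tip.

It remains to show that $L$ is good. Let $(X,Y)$ be a cover with $L\subseteq X\cap Y$. Choose three tips and a partner for each. One of $X,Y$ contains the chosen partners of two of these tips, so after relabelling we may assume that $K\subseteq Y$. Then $(X-K,Y)$ is a cover, and (a) gives
$$r(X)+r(Y)\ge r(X-K)+2+r(Y)\ge n+4.$$
By (C2), $L$ is good. ∎

## 4. Spanning the safe elements

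**Proposition 6.** *The flat $F$ spanned by all good elements and all special lines contains every safe element.*

*Proof.* Suppose not. By (C2), there is a split at every safe element outside $F$.

Call a split $(A,B)$ a *barrier* if $A\cap B\not\subseteq F$ and every element of $E-B$ is safe. If there are barriers with $r(A)\ge4$, choose one of them with $B$ maximal, and put $P=E-B$. Otherwise let $P$ be the set of all safe elements. In both cases, every element of $P$ is safe and $P\not\subseteq F$. (In the first case, use $\operatorname{cl}(P)=A$.)

**Claim.** *Every $y\in P-F$ is a tip of a long line contained in $P$.*

*Case 1: some split $(C,D)$ at $y$ has $E-D\subseteq P$.*

This split is a barrier, and $E-D\subseteq P-y$. The choice of $P$ therefore forces $r(C)=3$. So $W=E-D$ is a cocircuit with closure $C$. Since $y\in C-F$, there is an element $z\in W-F$, and it is safe. By Lemma 3(b), $C$ is the union of two lines $L$ and $L'$ through $z$. Say $y\in L$.

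Neither line contains $W$. An element of $W-L'$ lies on $L$ and differs from $y$ and $z$, so $L$ is long. The elements of $W-L$ are safe, so they are good by Lemma 3(b). Hence they lie in $L'\cap F$, which has at most one element because $z\notin F$. Thus $W-L$ is a singleton $\{x\}$, and $W=(L-y)\cup x$. So $y$ is a tip of $L$, and $L\subseteq W\cup y\subseteq P$.

*Case 2: there is no such split.*

Take any split $(C,D)$ at $y$. If $P$ were the set of all safe elements, Lemma 4(a) would put $(C,D)$ or $(D,C)$ in Case 1. So $P=E-B$ for the chosen barrier $(A,B)$, and $y\in A\cap C\cap D$. We show that

$$r(A\cap D)\ge3\quad\Longrightarrow\quad|B\cap C|\le1. \tag{2}$$

Suppose that $r(A\cap D)\ge3$. Then
$$r(A\cap D)+r(B\cup C)\ge n+3.$$
This is clear if $B\cup C$ is spanning. Otherwise $(A\cap D,\operatorname{cl}(B\cup C))$ is a cover by flats containing $y$. It is not a split, since it would then fall under Case 1, so the inequality again holds. By submodularity,
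$$r(B\cap C)+r(A\cup D)\le 2(n+2)-(n+3)=n+1.$$
Now (C1) gives (2). By symmetry, (2) also holds with $C$ and $D$ interchanged.

The sets $A\cap C$ and $A\cap D$ share $y$, and their union $A$ has rank at least 4. So we may assume that $r(A\cap D)\ge3$. Then $|B\cap C|\le1$ by (2). As $|B|\ge3$, we get $|B\cap D|\ge2$, and the symmetric form of (2) gives $r(A\cap C)\le2$.

But $C=(A\cap C)\cup(B\cap C)$ has rank at least 3. Therefore $L=A\cap C$ is a line, and $B\cap C=\{x\}$ with $x\notin L$. In particular $L$ avoids $B$, so $L\subseteq P$. By Lemma 3(c) applied to $(C,D)$, the line $L$ is long and has $y$ as a tip. This proves the Claim.

We now apply the Claim twice. Choose $y\in P-F$. It is a tip of a long line $L\subseteq P$, with cocircuit $W=(L-y)\cup x$, say. Since $|L\cap F|\le1$, we can choose $z\in L-F$ with $z\ne y$. Then $z$ is a tip of a long line $L'$. Both lines are safe by Lemma 4(b). Neither is special, since both contain $z\notin F$. So each has only one tip, and in particular $L'\ne L$.

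The line $L'$ meets $W$, so it has at most one element outside $W$. Also $L'\cap W\subseteq\{z,x\}$. Hence $L'=\{z,x,y'\}$ for some $y'\notin W$, and $L'\subseteq\operatorname{cl}(W)$. The non-empty set $W-L'=L-\{y,z\}$ consists of safe elements, which are good by Lemma 3(b). As $|L\cap F|\le1$, this set is a singleton $\{h\}$. Thus
$$W=\{z,x,h\}=(L'-y')\cup h.$$
So $y'$ is a second tip of $L'$, a contradiction. ∎

## 5. Proof of Theorem 2

Let $G$ be the set of good elements. By (1) and Proposition 6, there are special lines $L_1,\dots,L_t$ such that
$$r(G\cup L_1\cup\dots\cup L_t)\ge k.$$
Choose them with $t\ge0$ as small as possible, and put $S_j=L_1\cup\dots\cup L_j$. By Lemma 5(c), each $L_i$ is an $N$-filament or contains a good element.

**The lines form a free family.** Let $K_i$ consist of $L_i$ and all partners of its tips. Then $K_i$ is a union of cocircuits, and $K_i\subseteq G\cup L_i$ by Lemma 4(b).

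Suppose that $L_j$ meets $K_i$ for some $j\ne i$. Being a long line, $L_j$ then has at least two elements in $K_i$. So $L_j\subseteq\operatorname{cl}(G\cup L_i)$, and $L_j$ could be omitted, contrary to the choice of $t$. Hence $L_j\cap K_i=\emptyset$ whenever $j\ne i$. Applying Lemma 5(a) repeatedly gives

$$r(X\cup S_j)=r(X)+2j\qquad\text{whenever }X\cap(K_1\cup\dots\cup K_j)=\emptyset. \tag{3}$$

In particular, $r(S_t)=2t$, so $\{L_1,\dots,L_t\}$ is free.

**We have $k\ge 2t+2$.** For $t=0$ this is the hypothesis. Let $t\ge1$ and put $Y=G\cup S_{t-1}$. The choice of $t$ gives $r(Y)<k$, so it suffices to show that $r(Y)\ge2t+1$.

Suppose first that $L_t$ is an $N$-filament. Take three of its tips $y_1,y_2,y_3$, with partners $x_1,x_2,x_3\in G$. These partners are distinct by Lemma 5(b). The cocircuit $(L_t-y_i)\cup x_i$ meets $S_{t-1}\cup\{x_1,x_2,x_3\}$ only in $x_i$, and it avoids $S_{t-1}$. Hence $r(Y)\ge r(S_{t-1})+3=2t+1$.

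Otherwise $L_t$ contains a good element $g$. If $t=1$, then Lemma 5(b) gives $4\le r(G\cup L_1)\le r(Y)+1$, as required. If $t\ge2$, put $X=E-(K_1\cup\dots\cup K_{t-1})$. Then $X\cup Y=E$ and $g\in X\cap Y$. Also $r(Y)<k\le n$, and (3) gives $r(X)\le n-2(t-1)<n$. So $(X,Y)$ is a cover, and (C2) applied to $g$ yields
$$r(Y)\ge n+3-r(X)\ge2t+1.$$

**Completing the family.** Since $r(S_t)=2t$ and $r(G\cup S_t)\ge k$, there are $k-2t$ good elements that are independent in $M/S_t$. Their singletons, together with $L_1,\dots,L_t$, form the required free family. ∎
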